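# Gröbner bases for n+2 powers of general linear forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the reverse lexicographic initial ideal of the ideal generated by arbitrary powers of $n+2$ general linear forms in $n$ variables, and construct a Gröbner basis. For the squares of the variables and any powers of two general linear forms, we give the reduced Gröbner basis for every term order. We also classify the weak and strong Lefschetz properties for $n+1$ powers of general linear forms with arbitrary exponents.

## 1. Introduction

Let $\Bbbk$ be a field of characteristic zero and $R=\Bbbk[x_1,\dots,x_n]$. Term orders satisfy $x_1\succ\dots\succ x_n$, and "revlex" is the degree reverse lexicographic order. A monomial is *standard* if it is not in the initial ideal. Write $a_+=\max(a,0)$, $[n]=\{1,\dots,n\}$ and $x_M=\prod_{i\in M}x_i$.

### Previous results

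- Jonsson Kling, Lundqvist, Mohammadi, Orth and Sáenz-de-Cabezón [JLMOS] found the reduced Gröbner bases of $(x_1^2,\dots,x_n^2,\ell^k)$, where $\ell=\sum x_i$. They counted the elements by convolutions of Catalan numbers. See also Booth, Singh and Vraciu [BSV].
- Jonsson Kling, Lundqvist, Mohammadi and Orth [JLMO] extended this to $n+1$ powers with arbitrary exponents. This is the strongest Gröbner basis result I know for these ideals.
- For $n+2$ powers, the Hilbert function is known from Sturmfels and Xu [SX] and from Laface, Postinghel and Santana Sánchez [LPS]. Castravet and Tevelev [CT] found spanning sets for the inverse systems.
- Boij and Lundqvist classified the weak Lefschetz property for $n+1$ *equal* powers [BL1], and recently found the first failing degree [BL2]. Partial results for mixed powers appear in [MMN] and [JLMOS]. The general question is raised in [MN, §5].

### New results

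Choose distinct $z_1,\dots,z_n,\zeta_1,\dots,\zeta_r\in\Bbbk$, with $r\ge1$, and integers $u_i,v_s\ge0$. Put
$$\ell_s=\sum_{i=1}^n\frac{x_i}{\zeta_s-z_i},\qquad I=(x_1^{u_1+1},\dots,x_n^{u_n+1},\ell_1^{v_1+1},\dots,\ell_r^{v_r+1}).$$
These $n+r$ linear forms lie on a rational normal curve. Up to rescaling the variables, $r=1$ is the setting of [JLMO].

**The case $r=2$ covers all $n+2$ forms of which any $n$ are independent.** Indeed, take $n$ of them as variables. The other two are $\sum a_ix_i$ and $\sum\rho_ia_ix_i$, with $a_i\rho_i\ne0$ and the $\rho_i$ distinct. Scale the last form so that no $\rho_i$ equals $1$. Take $\zeta_1=0$, $\zeta_2=1$, $z_i=\rho_i/(\rho_i-1)$, and rescale the variables.

**Theorem A.** *Given $x^\alpha$, put $d_j=\alpha_1+\dots+\alpha_j$ and $d_0=0$. For $j=n,n-1,\dots,1$ in turn, let $c_j$ be the largest integer $c\in[\alpha_j,d_j]$ such that*
$$\sum_{s}(c-v_s)_++\sum_{i<j}(c-u_i)_++\sum_{i>j}(c-c_i+\alpha_i)_+\le jc-d_j-d_{j-1}.\tag{1}$$
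*Then $x^\alpha$ is revlex standard for $I$ if and only if $\alpha_j\le u_j$ for all $j$ and all the $c_j$ exist.*

Section 4 also constructs an element of $I$ with each nonstandard leading monomial, and hence a Gröbner basis. For arbitrary exponents this construction is recursive; I do not claim a closed formula for its coefficients.

In contrast with [JLMO], the term order now matters. Consider $(x_1^2,x_2^3,x_3^3,\ell_1^2,\ell_2^2)$ with $\ell_1=x_1+x_2+x_3$ and general $\ell_2=x_1+px_2+qx_3$. Modulo $x_1^2$,
$$\ell_2^2-p\ell_1^2=2(q-p)x_1x_3+p(p-1)x_2^2+\cdots.$$
Besides $x_1^2$ and $x_1x_2$, the third quadratic leading monomial is therefore $x_2^2$ in revlex and $x_1x_3$ in lex.

In the squarefree algebra this dependence disappears. Suppose all $u_i=1$ and all $v_s\ge1$. Put
$$\epsilon_c=\#\{s:v_s<c\},\qquad \psi(c)=c-\sum_s(c-v_s)_+=\sum_{i=1}^c(1-\epsilon_i).$$
For $M=\{m_1<\dots<m_d\}\subseteq[n]$, let $\eta_q=m_q-q$, the number of non-elements of $M$ below $m_q$. Define the *bounce sequence*
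$$q_1=1,\qquad q_{c+1}=\eta_{q_c}+\psi(c)+1.$$
Stop at the first index $h$ for which $q_h<q_{h+1}\le d$ fails. We say that $M$ *escapes* if $q_{h+1}>d$, and is *critical* if $q_{h+1}\le q_h=d$. The empty set escapes by convention.

**Theorem B.** *Let $I=(x_1^2,\dots,x_n^2,\ell_1^{v_1+1},\dots,\ell_r^{v_r+1})$ with all $v_s\ge1$. For every term order, the reduced Gröbner basis of $I$ is*
$$\{x_1^2,\dots,x_n^2\}\cup\{g_M: M\text{ critical}\},$$
*where $g_M$ is given by (11) and has leading monomial $x_M$. For $d\ge2$ and $n\ge(r+1)d$, the number of critical sets of size $d$ is*
$$\sum_{\substack{k_1+\dots+k_p=d-1\\ p\ge1,\ k_i\ge1}}\binom{k_p+\epsilon_{p+1}-1}{k_p}\prod_{i=1}^{p-1}\binom{k_i+k_{i+1}+\epsilon_{i+1}-2}{k_i-1}.\tag{2}$$

The case $r=1$ is the ideal of [JLMOS]. For $r=2$ and $v_1=v_2=1$, the critical sets begin $12,13,145,146,234,235,245$, and (2) gives $2,5,15,50,\dots$.

A graded Artinian algebra has the *weak Lefschetz property* (WLP) if multiplication by a general linear form has maximal rank in each degree. It has the *strong Lefschetz property* (SLP) if the same holds for all powers of that form.

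**Theorem C.** *Let $n\ge2$, and let $l_1,\dots,l_{n+1},l$ be linear forms, any $n$ of which are independent. Let $b_1\ge\dots\ge b_{n+1}\ge1$, and put*
$$U=\sum b_i,\qquad B=R/(l_1^{b_1+1},\dots,l_{n+1}^{b_{n+1}+1}).$$

1. *For $k\ge1$, the map $l^k:B_{d-k}\to B_d$ fails to have maximal rank if and only if $3d>U+k$ and $(B/l^kB)_d\ne0$. Lemma 4 decides the last condition numerically.*
2. *Put $d=\lceil(U+2)/3\rceil$. Then $B$ fails the WLP if and only if*
$$b_1\le U-2d,\qquad b_5+\dots+b_{n+1}\ge3d-U,$$
*and $b$ is neither $(2,2,2,2,2,2)$ nor $(3,3,3,3,3,2)$.*
3. *$B$ fails the SLP if and only if $b_2+\dots+b_{n+1}\ge b_1+4$ and $b_4+\dots+b_{n+1}\ge2$.*

Any single instance of Theorem C can be decided from the Hilbert functions in [SX, LPS]. What is new is the closed classification, which contains those of [BL1] and [JLMOS].

**Sources of ideas.** Projecting from a point of the curve and lifting products of secant hypersurfaces is the method of [CT]; see also [LPS]. Lemma 1 is an algebraic form of the multiplicity bound in [CT], proved by a degree count in the spirit of Feigin and Stoyanovsky [FS]. We need the exact image of the projection for arbitrary exponents, so we give the whole argument. The bounce sequence is modelled on Haglund's bounce path [H].

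Initial ideals and ranks are unchanged by field extension, so we assume that $\Bbbk$ is algebraically closed.

## 2. A vanishing lemma

Fix $Z=\{z_1,\dots,z_n,\zeta_1,\dots,\zeta_r\}$. This set stays fixed when we decrease the number of variables. Put
$$R^{(n)}=\Bbbk[x_1,\dots,x_n],\qquad \pi_n(t)=\prod_{i\le n}(t-z_i),\qquad F_n(t)=\sum_{i\le n}x_i\frac{\pi_n(t)}{t-z_i}.$$
Then $F_n(z_i)$ is a nonzero multiple of $x_i$ for $i\le n$, and
$$F_n(t)=(t-z_n)F_{n-1}(t)+\pi_{n-1}(t)x_n.\tag{3}$$
For a *weight* $w:Z\to\mathbb Z_{\ge0}$, let
$$I_n(w)=(F_n(z)^{w(z)+1}:z\in Z).$$
Thus $I=I_n(w)$ for $w(z_i)=u_i$ and $w(\zeta_s)=v_s$. To a triple $(n,d,w)$ we attach the concave function
$$\phi(c)=(n+1)c-2d-\sum_{z\in Z}(c-w(z))_+.$$

**Lemma 1.** *Let $0\le c_0\le d$, and suppose $\phi(c)<0$ for all integers $c\in[c_0,d]$. Then $F_n(t)^{c_0}R^{(n)}_{d-c_0}\subseteq I_n(w)[t]$.*

*Proof.* Write $F=F_n$. We prove the inclusion for $c=d,d-1,\dots,c_0$ in turn. Up to a scalar, a monomial of degree $d-c$ is $m=\prod_{i=1}^{d-c}F(\theta_i)$ with $\theta_i\in\{z_1,\dots,z_n\}$. Put
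$$\tilde m=\prod_i\bigl(F(\theta_i)-F(t)-(\theta_i-t)F'(t)\bigr).$$
By Taylor's formula, $\prod_i(t-\theta_i)^2$ divides $\tilde m$.

The polynomial $(m-\tilde m)F^c$ is a combination of $F^{c+1}$ and $(F^{c+1})'$ with coefficients in $R^{(n)}_{d-c-1}[t]$. It lies in $I_n(w)[t]$ by the previous step; for $c=d$ it is zero.

Let $\rho$ be the remainder of $F^c$ modulo $P=\prod_z(t-z)^{(c-w(z))_+}$. The Taylor coefficients of $F^c$ at $z$ of order less than $c-w(z)$ are multiples of $F(z)^{w(z)+1}$. By Hermite interpolation, $\rho\in I_n(w)[t]$.

The monic polynomial $W=P\prod_i(t-\theta_i)^2$ divides $\tilde m(F^c-\rho)$. Its degree is $(n-1)c-\phi(c)$, which exceeds $\deg_t(mF^c)$. Therefore
$$mF^c=\text{the remainder of }(m-\tilde m)F^c+\tilde m\rho\text{ modulo }W.\tag{4}$$
This lies in $I_n(w)[t]$. ∎

## 3. Products of Hankel determinants

Let $x_i$ act on $\Bbbk[y_1,\dots,y_n]$ as $\partial/\partial y_i$. Let $V_n(d,w)$ be the space of forms of degree $d$ killed by $I_n(w)$. It is the orthogonal complement of $I_n(w)_d$ under the differentiation pairing.

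For $g\in\Bbbk[t]$, put
$$Y_n(g)=\sum_{i\le n}\frac{g(z_i)}{\pi_n'(z_i)}y_i,\qquad H^n_k(g)=\det\bigl(Y_n(gt^{p+q})\bigr)_{0\le p,q<k},$$
with $H_0^n(g)=1$. The Cauchy–Binet formula gives
$$H^n_k(g)=\sum_{\substack{K\subseteq[n]\\|K|=k}}\ \prod_{\substack{p<q\\p,q\in K}}(z_p-z_q)^2\prod_{p\in K}\frac{g(z_p)y_p}{\pi_n'(z_p)}.\tag{5}$$
From (5) we read off
$$H^n_k((t-z_n)g)=H^{n-1}_k(g),\qquad x_n\cdot H^n_{k+1}(g)=\frac{g(z_n)}{\pi_n'(z_n)}H^{n-1}_k((t-z_n)g).\tag{6}$$

Suppose $\deg g\le n+1-2k$. If $g\neq0$, then $H^n_k(g)\ne0$ by (5). Lagrange interpolation gives $F_n(z)\cdot Y_n(f)=f(z)$ whenever $\deg f<n$. So $F_n(z)$ differentiates the Hankel matrix in the direction $g(z)(z^{p+q})_{p,q}$, which has rank at most one. Hence $F_n(z)^2$ kills $H^n_k(g)$, and $F_n(z)$ already kills it if $g(z)=0$.

A *pattern* of length $c$ for $(n,d,w)$ is a list of pairs $(k_i,A_i)$, $1\le i\le c$, with $k_i\ge0$ and $A_i\subseteq Z$, such that:

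- $\sum k_i=d$ and $|A_i|\le n+1-2k_i$;
- each $z\in Z$ is missing from at most $w(z)$ of the sets $A_i$.

Its *products* are the forms $\prod_iH^n_{k_i}(g_i)$, where $\deg g_i\le n+1-2k_i$ and $g_i$ vanishes on $A_i$. By the Leibniz rule they lie in $V_n(d,w)$. Restricting each $g_i$ to a dense open subset of its allowed space does not change their span.

Each $z$ lies in at least $(c-w(z))_+$ of the sets. So **a pattern of length $c$ can exist only if $\phi(c)\ge0$.**

**Lemma 2.** *If $\phi(c+1)\ge0$, every product of a pattern of length $c$ is a linear combination of products of patterns of length $c+1$.*

*Proof.* Let $D$ be the set of $z$ missing from exactly $w(z)$ of the $A_i$. We induct on $|D|$. If $|D|\le n+1$, append the pair $(0,D)$.

Suppose $|D|\ge n+2$. A point $z\notin D$ lies in at least $(c+1-w(z))_+$ sets. Delete it from sets until equality holds. This preserves $D$ and can only enlarge the set of products. A point $z\in D$ lies in $(c+1-w(z))_+-1$ sets. Since $\phi(c+1)\ge0$,
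$$\sum_i|A_i|=\sum_z(c+1-w(z))_+-|D|<(n+1)c-2d=\sum_i(n+1-2k_i).$$
Thus $|A_i|\le n-2k_i$ for some $i$. A general $g_i$ then factors as $(t-\theta)g$, with $g$ vanishing on $A_i$.

The form $H^n_{k_i}((t-\theta)g)$ is a polynomial of degree at most $k_i$ in $\theta$, and $|D\setminus A_i|>k_i$. It is therefore a linear combination of the forms $H^n_{k_i}((t-z)g)$ with $z\in D\setminus A_i$. Each resulting product belongs to the pattern obtained by adding $z$ to $A_i$. That pattern has $D\setminus\{z\}$ in place of $D$, so induction applies. ∎

## 4. Removing a variable, and the proof of Theorem A

**Proposition 3.** *Let $n\ge2$, $a=w(z_n)\le d$ and $f\in R^{(n-1)}_{d-a}$.*

1. *If $\phi(c)<0$ for all integers $c\in[a,d]$, then $x_n^af\in I_n(w)$.*
2. *Otherwise, let $c$ be the largest integer in $[a,d]$ with $\phi(c)\ge0$. Let $w'$ agree with $w$ except that $w'(z_n)=c-a$. Then*
$$x_n^af\in I_n(w)\iff f\in I_{n-1}(w').$$

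*Moreover, for every $n\ge1$:*

$(S_n)$ *Each space $V_n(d,w)$ is spanned by products of patterns.*

Statement $(S_n)$ is essentially [CT, Theorem 1.2]; it comes out of the same induction.

*Proof.* Part 1 is Lemma 1 with $c_0=a$, evaluated at $t=z_n$.

*The implication $\Leftarrow$ in part 2.* Work modulo $x_n^{a+1}\in I_n(w)$. By (3), for $z\ne z_n$,
$$x_n^aF_n(z)^{w(z)+1}\equiv(z-z_n)^{w(z)+1}x_n^aF_{n-1}(z)^{w(z)+1}.\tag{7}$$
Also, the coefficient of $(t-z_n)^{c-a+1}$ in $F_n(t)^{c+1}$ is congruent to
$$\binom{c+1}{a}\pi_{n-1}(z_n)^a\,x_n^aF_{n-1}(z_n)^{c-a+1}.\tag{8}$$
Write $f$ homogeneously in the generators of $I_{n-1}(w')$. The terms with $z\ne z_n$ are handled by (7). The term with $z=z_n$ occurs only if $c<d$, and its coefficient has degree $d-c-1$. It is handled by (8) and Lemma 1 with $c_0=c+1$.

Consequently $\lambda(G)=x_n^a\cdot G$ defines a map
$$\lambda:V_n(d,w)\longrightarrow V_{n-1}(d-a,w').$$

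We prove the remaining assertions by induction on $n$. The space $V_1(d,w)$ is $\Bbbk y_1^d$ if $d\le\min w$, and is zero otherwise. The pattern consisting of $d$ copies of $(1,\emptyset)$ proves $(S_1)$. Now assume $(S_{n-1})$.

*Claim: $\lambda$ maps the span of the products onto $V_{n-1}(d-a,w')$.*

Let $\bar\phi$ be the function attached to $(n-1,d-a,w')$. Direct substitution gives $\bar\phi(c)=\phi(c)\ge0$. If a pattern for this triple has length $c'<c$, then $\bar\phi(c')\ge0$, so $\bar\phi\ge0$ on $[c',c]$ by concavity. By $(S_{n-1})$ and Lemma 2, it is enough to lift products of patterns of length at least $c$.

In such a pattern, $z_n$ is missing from at most $c-a$ sets. So it lies in at least $a$ sets, say $A_1,\dots,A_a$. For $i\le a$ write $g_i=(t-z_n)\bar g_i$. By density we may assume $\bar g_i(z_n)\ne0$. Set
$$G=\prod_{i\le a}H^n_{k_i+1}(\bar g_i)\prod_{i>a}H^n_{k_i}((t-z_n)g_i).$$
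The pairs $(k_i+1,A_i\setminus\{z_n\})$ for $i\le a$ and $(k_i,A_i\cup\{z_n\})$ for $i>a$ form a pattern for $(n,d,w)$, and $G$ is one of its products. The first $a$ factors have degree one in $y_n$, and the others do not involve $y_n$. By (6), $\lambda(G)$ is a nonzero multiple of $\prod_iH^{n-1}_{k_i}(g_i)$. This proves the claim.

*The implication $\Rightarrow$.* If $x_n^af\in I_n(w)$, then $f$ kills the image of $\lambda$. By the claim, $f\in I_{n-1}(w')$.

*Proof of $(S_n)$.* If $w(z_n)>d$, lower it to $d$; this does not change $V_n(d,w)$. Now induct on $a=w(z_n)$. The kernel of $x_n^a$ on $V_n(d,w)$ is zero if $a=0$. Otherwise it is the corresponding space with weight $a-1$ at $z_n$, which is spanned by products. In case 1 this kernel is the whole space. In case 2 the claim completes the proof. ∎

**Proof of Theorem A.** We may assume $\alpha_j\le u_j$ for all $j$. By the definition of revlex, $x^\alpha\in\operatorname{in}(I_n(w))$ if and only if
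$$x_n^{\alpha_n}f\in I_n(w)+(x_n^{\alpha_n+1})$$
for some form $f\in R^{(n-1)}$ with leading monomial $x^\alpha/x_n^{\alpha_n}$. The ideal on the right is obtained by lowering $w(z_n)$ to $\alpha_n$. Apply Proposition 3 to it. In case 1 the monomial is nonstandard. In case 2 it is standard if and only if $x^\alpha/x_n^{\alpha_n}$ is standard for $I_{n-1}(w')$.

Iterate. At stage $j$ there are $j$ variables, the degree is $d_j$, and the weights are
$$v_s\text{ at }\zeta_s,\qquad u_i\text{ at }z_i\ (i<j),\qquad\alpha_j\text{ at }z_j,\qquad c_i-\alpha_i\text{ at }z_i\ (i>j).$$
For $c\ge\alpha_j$, the inequality $\phi(c)\ge0$ is exactly (1). At stage $1$ it says that $\alpha_1$ is at most every weight, which is the condition for $x_1^{\alpha_1}$ to be standard. ∎

**Constructing the Gröbner basis.** Suppose $\alpha_i\le u_i$ for all $i$ and the test stops at stage $j$. Formula (4), applied recursively and evaluated at $t=z_j$, expresses $x_1^{\alpha_1}\cdots x_j^{\alpha_j}$ in the generators at stage $j$. Repeat the following steps.

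1. Delete the term with generator $x_j^{\alpha_j+1}$. This does not change the leading monomial. Stop if $j=n$.
2. Multiply by $x_{j+1}^{\alpha_{j+1}}$. Use (7), (8) and (4) to express the result in the generators at stage $j+1$, and increase $j$ by one.

The output lies in $I$ and has leading monomial $x^\alpha$. These outputs and the powers $x_i^{u_i+1}$ form a Gröbner basis.

## 5. Proof of Theorem B

**Step 1: critical sets are revlex nonstandard.** Let $M$ be critical. Since $\psi(1)=1$, we have $q_2>q_1$, so $h\ge2$. The sequence $\eta$ is nondecreasing, so $q_{h+1}\le q_h$ forces $\psi(h)\le\psi(h-1)$. By concavity, $\psi$ is nonincreasing from $h$ on. Redefine $q_c=d$ for all $c>h$. The resulting sequence is nondecreasing and satisfies
$$q_{c+1}\ge\eta_{q_c}+\psi(c)+1\qquad(c\ge1).\tag{9}$$

Suppose $x^\alpha=x_M$ passes the test of Theorem A. We show by descending induction on $c\ge1$ that
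$$c_j<c\quad\text{for all }j\le m_{q_c}.$$
This is clear for $c>d$. If it holds for $c+1$ but fails for $c$, then $c_j=c$ for some $j\le m_{q_c}$. For $j<i\le m_{q_{c+1}}$ we have $c_i\le c$, so the third sum in (1) is at least $q_{c+1}-d_j$. Thus
$$c-\psi(c)+(j-1)(c-1)+q_{c+1}-d_j\le jc-d_j-d_{j-1}.$$
This gives
$$q_{c+1}\le(j-1-d_{j-1})+\psi(c)\le\eta_{q_c}+\psi(c),$$
contradicting (9). The induction is complete.

For $c=1$ we obtain $c_{m_1}<1$, although $c_{m_1}\ge\alpha_{m_1}=1$. Hence $x_M$ is nonstandard. A set that does not escape contains the critical set $\{m_1,\dots,m_{q_h}\}$. So every revlex standard monomial comes from an escaping set.

**Step 2: escaping sets are standard for every order.** Let $M\neq\emptyset$ escape. For $1\le i\le h$, put
$$K_i=\{m_q:q_i\le q<q_{i+1},\ q\le d\},\qquad k_i=|K_i|.$$
Starting from the smallest element of $[n]\setminus M$, take consecutive blocks $J_1,\dots,J_h$ of that set, with $|J_i|=k_i-1+\epsilon_i$. We have
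$$|J_1|+\dots+|J_i|\le q_{i+1}-1-\psi(i)=\eta_{q_i}.$$
So the blocks exist, and every element of $J_i$ is smaller than every element of $K_i$. Put
$$\sigma_i=J_i\cup K_i,\qquad A_i=\{z_j:j\notin\sigma_i\}\cup\{\zeta_s:v_s<i\}.$$
Then $|A_i|=n+1-2k_i$. The $\sigma_i$ are disjoint, and $\zeta_s$ is missing from at most $v_s$ of the $A_i$. So the pairs $(k_i,A_i)$ form a pattern. By (5), its product with $g_i=\prod_{z\in A_i}(t-z)$ is, up to sign,
$$G_M=\prod_{i=1}^h\ \sum_{\substack{K\subseteq\sigma_i\\|K|=k_i}}\ \prod_{p\in K}\frac{y_p\prod_{s:\,v_s<i}(z_p-\zeta_s)}{\prod_{j\in\sigma_i\setminus K}(z_p-z_j)}.\tag{10}$$

For every term order, the smallest monomial of the $i$-th factor is $y_{K_i}$. Hence that of $G_M$ is $y_M$. A form with leading monomial $x_M$ therefore cannot kill $G_M$, so $x_M$ is standard.

By Step 1, the escaping sets give exactly the revlex standard monomials. The number of standard monomials does not depend on the order, so the same holds for every order. Thus $\operatorname{in}(I)$ is generated by the squares and the $x_M$ with $M$ critical.

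**Step 3: minimality.** Suppose $M'\subsetneq M$ are both critical. Then $\eta'_q\ge\eta_q$ for $q\le|M'|$. Applying (9) to $M'$, we get $q_c\le q'_c$ for all $c\le h$ by induction. Hence $|M|=q_h\le|M'|$, a contradiction.

**Step 4: the reduced basis.** For an escaping set $N$, let $\Gamma(N,N')$ be the coefficient of $y_{N'}$ in $G_N$ divided by that of $y_N$. The factors in (10) use disjoint variables, so this is zero or an explicit ratio of products of differences. For critical $M$, define
$$g_M=\sum(-1)^p\,\Gamma(N_1,N_0)\,\Gamma(N_2,N_1)\cdots\Gamma(N_p,N_{p-1})\,x_{N_p}.\tag{11}$$
The sum runs over all $p\ge0$ and all revlex chains $x_{N_0}\succ\dots\succ x_{N_p}$, where $N_0=M$ and $N_1,\dots,N_p$ are escaping sets of size $d=|M|$.

Apply $g_M$ to $G_N$, where $N$ is an escaping set of size $d$. Chains with $x_{N_p}\prec x_N$ contribute zero. Each chain with $x_{N_p}\succ x_N$ cancels against its extension by $N$, and every chain ending at $N$ is such an extension. So $g_M\cdot G_N=0$.

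By Step 2 these $G_N$ form a basis of $V_n(d,w)$, so $g_M\in I$. All its monomials other than $x_M$ are standard. It is therefore the reduced Gröbner basis element with leading monomial $x_M$, for every order.

**Step 5: counting.** For a critical set put $p=h-1$, and now write $k_i=q_{i+1}-q_i$ for $i\le p$. These numbers form a composition of $d-1$. It fixes
$$\eta_1=k_1-1,\qquad\eta_{q_{i+1}}-\eta_{q_i}=k_{i+1}-1+\epsilon_{i+1}\quad(i<p).$$
The $k_i-1$ entries of $\eta$ between positions $q_i$ and $q_{i+1}$ need only keep $\eta$ nondecreasing. This gives the $i$-th factor of the product in (2).

The condition $q_{h+1}\le d$ says that the last $k_p$ entries lie in $[\eta_{q_p},\eta_{q_p}+\epsilon_{p+1}-1]$. This gives the remaining factor. Finally, $m_d\le2d-1-\psi(h)\le(r+1)d$, so all the sets counted lie in $[n]$. ∎

## 6. Proof of Theorem C

Now $|Z|=n+2$. The first assertion below is a form of the known effectivity criterion (compare [CT, BDP]); we include a proof.

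**Lemma 4.** *List the weights as $w_1\ge\dots\ge w_{n+2}$, and put $w_i=0$ for larger $i$. Let $d\ge0$ and $L=\sum w_i-2d$. Then $(R/I_n(w))_d\ne0$ if and only if*
$$w_1\le L\quad\text{and}\quad w_1+\dots+w_{2j}\le d+jL\ \text{ for all }j\ge1.\tag{12}$$
*If $\delta=3d-\sum w_i$ lies in $\{2,3,4\}$, this is equivalent to the following three conditions: $w_1\le L$; $w_5+w_6+\dots\ge\delta$; and the nonzero weights are neither $(2,2,2,2,2,2)$ nor $(3,3,3,3,3,2)$. These two exceptions have $\delta=3$ and $\delta=4$.*

*Proof.* By $(S_n)$, the space is nonzero exactly when a pattern exists. In a pattern, $|Z\setminus A_i|\ge2k_i+1$. Shrink these complements to size $2k_i+1$, then add pairs with $k_i=0$ and one-point complements. This shows that a pattern exists if and only if there is a $0/1$ matrix with column sums $w_i$ and $L$ rows, each of odd sum $2k_i+1$. In that case $\sum k_i=d$.

A column has at most $L$ ones. A row has at most $\min(2k_i+1,2j)\le k_i+j$ ones in $2j$ given columns. Thus (12) is necessary.

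Conversely, assume (12). If $L=0$, then $w=0$ and $d=0$. Otherwise choose $k_1,\dots,k_L\in\{q,q+1\}$ with sum $d$, where $q=\lfloor d/L\rfloor$. By the Gale–Ryser theorem, the matrix exists if
$$w_1+\dots+w_m\le\sum_i\min(m,2k_i+1)\quad\text{for all }m.$$
The right side equals $mL$ for $m\le2q+1$, equals $d+(q+1)L$ for $m=2q+2$, and equals $\sum w_i$ for larger $m$. So (12) suffices.

For the last assertion, note that $d=L+\delta$, and assume $w_1\le L$. The inequality for $j=1$ is automatic. The one for $j=2$ says $w_5+w_6+\dots\ge\delta$.

For $j\ge3$ the left side is at most $\min(2jL,2d+L)$, so a violation requires $(j-2)L<\delta<(j-1)L$. This forces $j=3$ and $(L,\delta)=(2,3)$ or $(3,4)$. The total weight is then $12$ or $17$, and a violation means that six weights, each at most $L$, account for all of it. These are exactly the two exceptions. ∎

**Proof of part 1.** Choose coordinates so that, up to scalars, $l=x_n$ and the $l_i$ are the forms $F_n(z)$ with $z\ne z_n$. If $(B/l^kB)_d=0$, the map is surjective. So assume $(B/l^kB)_d\ne0$. We must show that the map is injective exactly when $3d\le U+k$.

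Write $b_T=\sum_{i\in T}b_i$ for $T\subseteq[n+1]$. Applying (12) to the weights $b_1,\dots,b_{n+1},k-1$ gives
$$U\ge2d,\qquad b_T>2d-k\ \text{ if }|T|=n,\qquad b_T>d-k\ \text{ if }|T|=n-1.\tag{13}$$
If $k>d$, the map is injective and $3d\le U+k$. So assume $k\le d$.

Let $C(e,a)$ be the space of $f\in R^{(n-1)}_e$ for which the class of $x_n^af$ lies in $x_n^{a+1}B$. It increases with $a$, and its codimension is $\dim(x_n^aB/x_n^{a+1}B)_{e+a}$. Summing these dimensions for $B_{d-k}$ and for its image shows that the map is injective if and only if
$$C(e,d-k-e)=C(e,d-e)\quad\text{for }0\le e\le d-k.\tag{14}$$

Let $\bar I\subseteq R^{(n-1)}$ be the image of $(l_1^{b_1+1},\dots,l_{n+1}^{b_{n+1}+1})$ modulo $x_n$, and put $\xi=F_{n-1}(z_n)$. By Proposition 3,
$$C(e,a)=(\bar I+(\xi^{\beta+1}))_e,$$
where $\beta$ is the largest integer in $[0,e]$ satisfying
$$|T|(a+\beta)-b_T\le(n-1)a+n\beta-2e\quad\text{for all }T\subseteq[n+1],\tag{15}$$
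and $\beta=-1$ if there is none. We use three observations about (15).

- For $|T|\le n-1$, it remains true when $a$ increases.
- For $|T|=n$, it says $a+2e\le b_T$.
- For $|T|=n+1$, it says $\beta\le U-2(a+e)$.

*Suppose $3d\le U+k$.* Let $e\le d-k$, and let $\beta\in[0,e]$ satisfy (15) for $a=0$. It also satisfies (15) for $a=d-e$. Indeed, $d+e\le2d-k<b_T$ when $|T|=n$, and $\beta\le d-k\le U-2d$. Hence $C(e,d-e)=C(e,0)$, and (14) follows.

*Suppose $3d>U+k$.* Put $e=U-2d+1$, so $1\le e\le d-k$. For $a=d-e$, (15) forces $\beta<e$. Thus $\xi^e\in C(e,d-e)$.

By (13) and $U=2d+e-1\ge3e$, we have
$$b_T\ge(|T|-n+2)e\quad\text{for all }T.\tag{16}$$
This is (15) for $a=0$ and $\beta=e$. It follows that $\beta=e$ also satisfies (15) for $a=d-k-e$. The remaining conditions are $d-k+e\le b_T$ for $|T|=n$ and $e\le U-2d+2k$, and both hold. So $C(e,d-k-e)=\bar I_e$.

It remains to show that $\xi^e\notin\bar I$. By (16), $\sum_i(e-b_i)_+\le(n-2)e$. Make a list in which the point of $Z$ belonging to $l_i$ occurs $(e-b_i)_+$ times consecutively, and deal it cyclically into sets $A_1,\dots,A_e$. Each set has at most $n-2$ points, and the point belonging to $l_i$ is missing from at most $b_i$ sets.

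Put $g_p=\prod_{z\in A_p}(t-z)$ and $G=\prod_pY_{n-1}(g_p)$. Then $\bar I$ kills $G$, while
$$\xi^e\cdot G=e!\prod_pg_p(z_n)\ne0.$$
So (14) fails. ∎

**Proof of part 2.** Once $B/lB$ vanishes in some degree, it vanishes in all higher degrees. By part 1, the WLP therefore fails exactly when $(B/lB)_d\ne0$ for $d=\lceil(U+2)/3\rceil$. Apply the last assertion of Lemma 4 to the weights $b_1,\dots,b_{n+1},0$. ∎

**Proof of part 3.** Increasing $k$ preserves the condition $(B/l^kB)_d\ne0$. By part 1, it is therefore enough to test $k=v+1$, where $v=3d-U-2\ge0$. Then $\delta=2$ and $L=d-2$ in Lemma 4. Put $b_i=0$ for $i>n+1$. The SLP fails exactly when some $d$ satisfies
$$v\ge0,\qquad b_1+2\le d\le U/2,\qquad\min(b_4,v)+b_5+b_6+\dots\ge2.\tag{17}$$
These conditions imply the two stated inequalities.

Conversely, assume those inequalities and take $d=\lfloor U/2\rfloor\ge b_1+2\ge3$. Then $v\in\{d-2,d-3\}$, so $v\ge0$. The last condition in (17) is clear if $v\ge\min(b_4,2)$.

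Otherwise $v\le1$ and $v<b_4\le b_1\le d-2$. This forces $v=d-3$, $U=2d+1$ and $b_1=\dots=b_4=d-2$. The last sum in (17) then equals $6-d=3-v\ge2$. ∎
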